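\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\bara}{bar}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\chr}{char}

\begin{document}
\begin{center}
{\Large\bf On the equations of Barile's simplicial toric varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.7truecm
\noindent
{\footnotesize{\bf Abstract} For each prime $p$ and each $n\geq3$, Barile
constructed infinitely many toric varieties of codimension $n$ in affine
$2n$-space that are cut out by $n$ binomials in characteristic $p$. She
proved that in any other characteristic they need between $2n-2$ and $2n$
equations, and exactly $1+\binom n2$ binomial equations. We give a short
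proof of her theorem which avoids \'etale cohomology. The proof also shows
that $2n-2$ equations always suffice.}

\section*{Introduction}
Throughout, $K$ denotes an algebraically closed field. The {\it arithmetical
rank} $\ara V$ of a closed set $V\subset K^N$ is the smallest number of
polynomials whose common zero set is $V$. If $V$ is toric and only binomials
are admitted, one obtains the {\it binomial arithmetical rank} $\bara V$.
Krull's height theorem gives $\codim V\leq\ara V\leq\bara V$, and the
{\it set-theoretic complete intersections} are the varieties for which the
first inequality is an equality.

Some varieties have this property in a single characteristic $p$. Examples
are the toric varieties of codimension 2 found by Barile and Lyubeznik
\cite{BL}. In \cite{B} Barile gave infinitely many examples $V\subset K^{2n}$
for each $p$ and each codimension $n\geq3$. Her theorem states that
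$\ara V=\bara V=n$ if $\chr K=p$, and that otherwise
$$2n-2\leq\ara V\leq 2n,\qquad
\bara V=2n-2+\binom{n-2}{2}=1+\binom n2 .$$
The value of $\ara V$ for $n\geq4$ was left open. The only proof known to us
is the original one. It derives the lower bound for $\ara V$ from \'etale
cohomology, by means of a vanishing criterion, Poincar\'e duality and a
computation with compact supports along a stratification of $V$. The upper
bound is the general theorem of Eisenbud--Evans and Storch, and $\bara V$ is
found by separate case analyses.

We prove the theorem again, with the exact value $\ara V=2n-2$ when
$\chr K\ne p$. The main point is that, in these characteristics, one
hyperplane section of $V$ splits into several affine spaces which meet only at
the origin. The lower bound can then be read off the Mayer--Vietoris sequence
of local cohomology (Section 4). One induction gives the upper bounds for both
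$\ara V$ and $\bara V$ (Section 2). The lower bound for $\bara V$ comes from
sorting binomials according to the parameters they involve (Section 3). We use
no result of \cite{B}. One hypothesis has to be made explicit: the exponents
$b_i$ are called nonnegative in \cite{B}, but are treated there as positive.
We take them positive, and show in Remark 1 that the theorem is false whenever
one of them is zero.

Several ingredients are borrowed. Hartshorne \cite{H} discovered that branches
meeting in a single point force additional equations. Our Lemma \ref{union} is
an easy case of Grothendieck's connectedness theorem \cite[Exp.~XIII]{G}. We
prove it by the usual Mayer--Vietoris argument (compare \cite[Ch.~19]{BSh} and
\cite[Prop.~1.3]{Va}), which here requires neither completion nor the
Hartshorne--Lichtenbaum theorem. Adding equations along antidiagonals is a
device familiar from \cite{SV} and \cite{BS}. Proposition \ref{charp} and its
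proof are Barile's, and a binomial of the shape of our $G_{12}$ occurs in
\cite[Section 3]{B1}. The test points of Section 3 are adapted from \cite{B},
and the counting of binomials by their supports is developed systematically in
\cite{KMT}.

\section{Preliminaries}
As in \cite{B}, by a binomial we mean a polynomial $M-M'$, where $M\neq M'$
are monomials with coefficient 1. Fix an integer $n\geq3$ and a power
$q=p^\ell>1$ of a prime $p$, and put $m=n-2$. Fix also positive integers
$a,d,b_1,\dots,b_m,c_1,\dots,c_m$ subject to the conditions
\begin{itemize}
\item[(I)] $\gcd(q,c_i)=1$ for all $i$;
\item[(II)] $\gcd(a,d)=1$;
\item[(III)] $q=ag+dh$ for some positive integers $g,h$.
\end{itemize}
Set $b_0=c_0=1$. On $K^{2n}$ we use the coordinates
$s,v,w,x_1,\dots,x_m,y_0,\dots,y_m$. The variety $V$ is the image of the map
$\varphi:K^n\to K^{2n}$ sending $(t,{\bf u})=(t,u_0,\dots,u_m)$ to the point
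$$\left\{\begin{array}{rcll}
s&=&t^q\\
v&=&u_0^a\\
w&=&u_0^d\\
x_i&=&u_i&(1\leq i\leq m)\\
y_i&=&u_i^{b_i}t^{c_i}\quad&(0\leq i\leq m).
\end{array}\right.$$
This is the parametrization of \cite{B}, where $s,v,w,y_0,t,u_0$ are called
$x_{n-1}$, $x_n$, $y_{n-1}$, $y_n$, $u_{n-1}$, $u_n$ respectively. A power of
each parameter is a coordinate, so $\varphi$ is finite. Hence $V$ is closed,
of dimension and codimension $n$.

\begin{lemma}\label{bezout}
For coprime positive integers $\alpha,\beta$, the map
$\tau\mapsto(\tau^\alpha,\tau^\beta)$ is a bijection from $K$ onto
$\{(\xi,\eta)\in K^2\mid\xi^\beta=\eta^\alpha\}$.
\end{lemma}
\begin{proof}
The only preimage of $(0,0)$ is $0$. At any other point of the curve,
$\xi\eta\neq0$. Write $\lambda\alpha+\mu\beta=1$ with integers $\lambda,\mu$.
A preimage must equal $\tau=\xi^\lambda\eta^\mu$, and the relation
$\xi^\beta=\eta^\alpha$ shows that this element satisfies $\tau^\alpha=\xi$
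and $\tau^\beta=\eta$.
\end{proof}

For $0\leq i\leq j\leq m$ choose positive integers $e_{ij},k_{ij}$ with
\begin{equation}\label{ek}
c_ie_{ij}+c_j=qk_{ij}.
\end{equation}
For $i=j$ we take $e_{ii}=q-1$ and $k_{ii}=c_i$. For $i<j$ we take any solution
with $e_{ij}\geq ad$, which exists by (I). Let $M_{ij}$ be a monomial in
$v,w,x_1,\dots,x_m$ such that
$M_{ij}\circ\varphi=u_i^{b_ie_{ij}}u_j^{b_j}$. There is one, because the
exponent of $u_0$ on the right is $0$, or $q$, or at least $ad$, and so by (II)
and (III) it is a nonnegative integer combination of $a$ and $d$. By
(\ref{ek}) and the parametrization, the binomials
$$F=w^a-v^d,\qquad
G_{ij}=y_i^{e_{ij}}y_j-M_{ij}s^{k_{ij}}\quad(0\leq i\leq j\leq m)$$
vanish on $V$.

\section{The defining equations}
Let $P\in K^{2n}$ be a zero of $F$, and mark its coordinates with a bar. By
Lemma \ref{bezout} there is a unique ${\bf u}$ with $\bar v=u_0^a$,
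$\bar w=u_0^d$ and $\bar x_i=u_i$ for $1\leq i\leq m$. With this notation,
\begin{equation}\label{value}
G_{ij}(P)=\bar y_i^{e_{ij}}\bar y_j-u_i^{b_ie_{ij}}u_j^{b_j}\bar s^{k_{ij}},
\end{equation}
and $P\in V$ as soon as some $q$-th root $t$ of $\bar s$ satisfies
\begin{equation}\label{goal}
\bar y_j=u_j^{b_j}t^{c_j}
\end{equation}
for all $j=0,\dots,m$.

\begin{proposition}\label{charp}
If $\chr K=p$, then $V$ is the zero set of the $n$ binomials
$F,G_{00},G_{11},\dots,G_{mm}$.
\end{proposition}
\begin{proof}
Let $P$ be a common zero and let $t^q=\bar s$. By (\ref{value}),
$0=G_{jj}(P)=(\bar y_j-u_j^{b_j}t^{c_j})^q$ for all $j$, which gives
(\ref{goal}).
\end{proof}

In arbitrary characteristic we use the sums
$$E_r=\sum_{\substack{0\leq i\leq j\leq m\\ i+j=r}}G_{ij}\qquad(r=0,\dots,2m).$$

\begin{proposition}\label{sums}
In every characteristic, $V$ is the zero set of the $2n-2$ polynomials
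$F,E_0,\dots,E_{2m}$.
\end{proposition}
\begin{proof}
Let $P$ be a common zero. Call an index $h$ {\it idle} if
$\bar y_h=u_h\bar s=0$. For such an index, $G_{hl}(P)=0$ for all $l\geq h$ by
(\ref{value}), and (\ref{goal}) holds at $j=h$ for every $q$-th root $t$ of
$\bar s$, both sides being zero. So $P\in V$ if all indices are idle.

Otherwise let $i$ be the least index which is not idle. Every summand $G_{hl}$
of $E_{2i}$ other than $G_{ii}$ has $h<i$. Hence $G_{ii}(P)=0$, that is,
$$\bar y_i^{\,q}=u_i^{b_iq}\bar s^{c_i}.$$
Both sides are nonzero, since $i$ is not idle. By (I) and Lemma \ref{bezout}
there is $t\in K$ with $t^q=\bar s$ and $t^{c_i}=\bar y_i/u_i^{b_i}$. The
points $P$ and $Q=\varphi(t,{\bf u})$ can then differ only in coordinates $y_j$
with $j>i$.

Suppose that they do differ, and take the least such $j$. Consider a summand
$G_{hl}$ of $E_{i+j}$. If $h<i$, then $h$ is idle and $G_{hl}(P)=0$. If $h>i$,
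then $h\leq l<j$, so $G_{hl}(P)=G_{hl}(Q)=0$. The one remaining summand
$G_{ij}$ must therefore vanish at $P$ too, and
$$0=G_{ij}(P)-G_{ij}(Q)=\bar y_i^{e_{ij}}\bigl(\bar y_j-u_j^{b_j}t^{c_j}\bigr).$$
Neither factor is zero, a contradiction. Thus $P=Q\in V$.
\end{proof}

A common zero of the $G_{ij}$ is a common zero of the $E_r$, whence:

\begin{corollary}\label{binomials}
In every characteristic, $V$ is the zero set of the $1+\binom n2$ binomials $F$
and $G_{ij}$, $0\leq i\leq j\leq m$.
\end{corollary}

\section{The binomial arithmetical rank}
We now check that Corollary \ref{binomials} is optimal outside characteristic
$p$. Divide the indeterminates other than $s$ into the blocks
$$X_0=\{v,w,y_0\},\qquad X_i=\{x_i,y_i\}\quad(1\leq i\leq m).$$
The {\it type} of a monomial $M$ is the set of all $i$ such that some element
of $X_i$ divides $M$. Since the $b_i$ are positive, it is also the set of all
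$i$ such that $u_i$ divides $M\circ\varphi$. If a binomial $M-M'$ vanishes on
$V$, then $M\circ\varphi=M'\circ\varphi$. So $M$ and $M'$ have the same type,
which we call the type of the binomial. It is not empty, because distinct
powers of $s$ are distinct functions on $V$.

\begin{proposition}\label{bar}
If $\chr K\neq p$, then $\bara V\geq1+\binom n2$.
\end{proposition}
\begin{proof}
Let $\mathcal B$ be a set of binomials with zero set $V$. For
$J\subset\{0,\dots,m\}$ let $L_J\subset K^{2n}$ be the linear subspace on which
all the blocks $X_h$ with $h\notin J$ vanish. An element of $\mathcal B$ whose
type is not contained in $J$ is identically zero on $L_J$.

First let $J=\{i\}$. The elements of type $\{i\}$ define $V\cap L_J$ inside
$L_J$. This set is the image under $\varphi$ of the $(t,u_i)$-plane, so it has
dimension 2, whereas $\dim L_J$ is 3 for $i>0$ and 4 for $i=0$. By Krull's
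theorem, $\mathcal B$ has at least one element of type $\{i\}$ for each $i>0$,
and at least two of type $\{0\}$. This accounts for $n$ elements.

Next let $J=\{i,j\}$ with $i<j$. As $\chr K\neq p$, there is $\zeta\neq1$ in
$K$ with $\zeta^q=1$, and $\zeta^{c_j}\neq1$ by (I). Let $P\in L_J$ be the
point at which $y_j=\zeta^{c_j}$, while $s$, $x_j$ and all elements of $X_i$
equal 1. If $P=\varphi(t,{\bf u})$, then Lemma \ref{bezout} gives $u_i=u_j=1$,
hence $t^q=t^{c_i}=1$, hence $t=1$, and finally $y_j=1$, which is false. So
$P\notin V$, and $B(P)\neq0$ for some $B\in\mathcal B$, whose type must be
contained in $J$. Let $\varepsilon_0,\dots,\varepsilon_m$ be the unit vectors
of $K^{m+1}$. The point $P$ agrees with $\varphi(1,\varepsilon_i)\in V$ on
$\{s\}\cup X_i$, and with $\varphi(\zeta,\varepsilon_j)\in V$ on
$\{s\}\cup X_j$. Thus the type of $B$ is neither $\{i\}$ nor $\{j\}$, and so it
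is $\{i,j\}$.

Altogether $|\mathcal B|\geq n+\binom{n-1}2=1+\binom n2$.
\end{proof}

\section{The arithmetical rank}
Let $S$ be the coordinate ring of $K^N$. For a closed set $Z\subset K^N$ write
$H^i_Z$ for the local cohomology module $H^i_{I(Z)}(S)$. We need three textbook
facts (see \cite[Chapters 3 and 5]{BSh}).
\begin{itemize}
\item[(a)] If $Z$ is the zero set of $r$ polynomials, then $H^i_Z=0$ for $i>r$.
\item[(b)] If $O$ is the origin, then $H^N_O\neq0$.
\item[(c)] Any two closed sets $Y,Z$ have an exact Mayer--Vietoris sequence
$$\cdots\to H^i_{Y\cap Z}\to H^i_Y\oplus H^i_Z\to H^i_{Y\cup Z}\to
H^{i+1}_{Y\cap Z}\to\cdots.$$
\end{itemize}
The first two are visible on the \v Cech complex. In (a) it has length $r$, and
in (b) its top cohomology has as a basis the Laurent monomials with all
exponents negative.

\begin{lemma}\label{union}
Let $r\geq2$, and let $Z_1,\dots,Z_r\subset K^N$ be closed sets such that
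$\ara Z_k<N$ for all $k$ and $Z_k\cap Z_l=\{O\}$ for $k\neq l$. Then
$\ara(Z_1\cup\dots\cup Z_r)\geq N-1$.
\end{lemma}
\begin{proof}
Put $Y_k=Z_1\cup\dots\cup Z_k$. For $k\geq2$ we have $Y_{k-1}\cap Z_k=\{O\}$,
so (c) gives an exact sequence
$$H^{N-1}_{Y_k}\to H^N_O\to H^N_{Y_{k-1}}\oplus H^N_{Z_k}\to H^N_{Y_k}\to
H^{N+1}_O.$$
By (a), $H^{N+1}_O$ and all the $H^N_{Z_k}$ are zero. Starting from $Y_1=Z_1$,
induction shows that $H^N_{Y_k}=0$ for all $k$. The first arrow is therefore
surjective, and $H^{N-1}_{Y_r}\neq0$ by (b). Now apply (a) to $Y_r$.
\end{proof}

\begin{proposition}\label{ara}
If $\chr K\neq p$, then $V$ is not the zero set of fewer than $2n-2$
polynomials.
\end{proposition}
\begin{proof}
Identify the hyperplane $s=1$ with $K^N$, where $N=2n-1$, and let $W$ be its
intersection with $V$. Setting $s=1$ in equations for $V$ gives equations for
$W\subset K^N$, so $\ara V\geq\ara W$.

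The set $W$ is the union of the sets $Z_\zeta=\varphi(\{\zeta\}\times K^{m+1})$,
where $\zeta$ runs through the $q$-th roots of unity. There are $q\geq2$ such
roots, because $\chr K\neq p$. Each $Z_\zeta$ contains the origin of $K^N$ and
is defined by the $n<N$ equations
$$v=(y_0/\zeta)^a,\qquad w=(y_0/\zeta)^d,\qquad
y_i=\zeta^{c_i}x_i^{b_i}\quad(1\leq i\leq m).$$
Suppose that $\varphi(\zeta,{\bf u})=\varphi(\zeta',{\bf u}')$ is a point of
$W$ other than the origin. Then ${\bf u}={\bf u}'$ by Lemma \ref{bezout}, and
$u_i\neq0$ for some $i$. The coordinate $y_i$ gives
$\zeta^{c_i}=\zeta'^{\,c_i}$, whence $\zeta=\zeta'$ by (I) and the same lemma.
So the $Z_\zeta$ meet pairwise only at the origin, and Lemma \ref{union} yields
$\ara W\geq N-1=2n-2$.
\end{proof}

Since $\codim V=n$, Propositions \ref{charp}--\ref{ara} and Corollary
\ref{binomials} combine to give Barile's theorem in the following sharper form.

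\begin{corollary}\label{main}
The two ranks of $V$ are as follows.
\begin{itemize}
\item[{\rm(i)}] If $\chr K=p$, then $\ara V=\bara V=n$.
\item[{\rm(ii)}] If $\chr K\neq p$, then $\ara V=2n-2$ and
$\bara V=2n-2+\binom{n-2}2$.
\end{itemize}
In particular, $V$ is a set-theoretic complete intersection only in
characteristic $p$. In case {\rm(ii)} the two ranks agree only for $n=3$, where
both equal $4$.
\end{corollary}

For given $n$ and $p$ this covers infinitely many varieties. Indeed, (I)--(III)
hold if all $c_i=1$, $a$ and $d$ are coprime, and $p^\ell>ad$. With these data
fixed, different values of $b_1$ give different varieties, because the relation
$y_1^q=x_1^{bq}s$ holds on $V$ only for $b=b_1$.

\medskip\noindent
{\bf Remark 1.} No $b_i$ can be allowed to vanish. Suppose that, say, $b_1=0$,
and let $K$ have any positive characteristic. Let $\rho\geq\max\{ad,qc_1\}$ be
a power of that characteristic. Since $s=t^q$ and $y_1=t^{c_1}$ on $V$,
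conditions (I) and (II) provide, for each $j\in\{0,\dots,m\}\setminus\{1\}$, a
monomial $N_j$ in $s,y_1,v,w,x_1,\dots,x_m$ with
$N_j\circ\varphi=(u_j^{b_j}t^{c_j})^\rho$. Then $V$ is the zero set of the $n$
binomials
$$F,\qquad y_1^q-s^{c_1},\qquad y_j^\rho-N_j\quad(j\neq1).$$
In fact the first two yield $u_0$ and $t$ by Lemma \ref{bezout}, and the others
force (\ref{goal}). So $\ara V=\bara V=n$ in every positive characteristic.

\medskip\noindent
{\bf Remark 2.} The varieties of \cite{B1} lie in $K^{2m+1}$ and are given by
$s=t^q$, $x_i=u_i$, $y_i=u_i^{b_i}t$ $(1\leq i\leq m)$, where now $q$ has at
least two distinct prime factors. Their arithmetical rank was left open there
for $m\geq3$. The proof of Proposition \ref{sums} does not need $q$ to be a
prime power. With $v,w,F$ and the index $0$ deleted, it shows that the $2m-1$
sums $E_2,\dots,E_{2m}$ define these varieties. Moreover, $K$ now always
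contains at least two $q$-th roots of unity, so the proof of Proposition
\ref{ara} applies with $N=2m$. Hence the arithmetical rank is $2m-1$ in every
characteristic.

\begin{thebibliography}{99}
\bibitem{B1} M. Barile, On toric varieties of high arithmetical rank,
{\it Yokohama Math. J.} {\bf 52} (2006), 125--130.
\bibitem{B} M. Barile, On a special class of simplicial toric varieties,
arXiv:math/0601668 (2006).
\bibitem{BL} M. Barile, G. Lyubeznik, Set-theoretic complete intersections in
characteristic $p$, {\it Proc. Amer. Math. Soc.} {\bf 133} (2005), 3199--3209.
\bibitem{BSh} M. P. Brodmann, R. Y. Sharp, {\it Local Cohomology: An Algebraic
Introduction with Geometric Applications}, Cambridge University Press, 1998.
\bibitem{BS} W. Bruns, R. Schw\"anzl, The number of equations defining a
determinantal variety, {\it Bull. London Math. Soc.} {\bf 22} (1990), 439--445.
\bibitem{G} A. Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents
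et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
\bibitem{H} R. Hartshorne, Complete intersections and connectedness,
{\it Amer. J. Math.} {\bf 84} (1962), 497--508.
\bibitem{KMT} A. Katsabekis, M. Morales, A. Thoma, Stanley--Reisner rings and
the radicals of lattice ideals, arXiv:math/0310313 (2003).
\bibitem{SV} T. Schmitt, W. Vogel, Note on set-theoretic intersections of
subvarieties of projective space, {\it Math. Ann.} {\bf 245} (1979), 247--253.
\bibitem{Va} M. Varbaro, Gr\"obner deformations, connectedness and
cohomological dimension, arXiv:0802.1800 (2008).
\end{thebibliography}
\end{document}
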